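# Trimer binding in mass-imbalanced Fermi mixtures at arbitrary resonance width

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two heavy fermions and a light atom form a trimer if their mass ratio $M/m$ is large enough and the Feshbach resonance is not too narrow. I prove that, within the effective-range model and without any adiabatic approximation, these two requirements combine into a condition on $P_{open}M/m$, where $P_{open}$ is the open-channel fraction of the dimer. At any resonance width, there is no trimer if this product is at most the Kartavtsev-Malykh mass ratio, and there is one if it is at least 9.7. The first bound is optimal. I also prove that the Kartavtsev-Malykh ratio lies between 8 and 8.2, raising the best non-binding bound from 5.26. Finally, I bracket the detuning at which the trimer dissociates in $^6$Li-$^{53}$Cr and in other mixtures.

## 1. Introduction

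Two identical fermions of mass $M$ attract each other by exchanging a particle of mass $m$. For zero-range interactions and scattering length $a>0$, Kartavtsev and Malykh (KM) found numerically that a $p$-wave trimer appears once $\mu=M/m$ exceeds $\mu_1\simeq8.1726$ [1]. A finite effective range parameter $R^*$ weakens the attraction. Levinsen and Petrov observed that raising $R^*/a$ resembles lowering $\mu$ [2].

Zaccanti's lecture notes [3] present this analogy within the Born-Oppenheimer (BO) approximation and build on it the case for $^6$Li-$^{53}$Cr, where $\mu\simeq8.8$. A calculation by Petrov reported there has the LiCr$_2$ trimer dissociating at $(R^*/a)_c\simeq0.027$. Related finite-range problems are treated in Refs. [4, 5].

The analogy has remained qualitative, and the proofs I know of concern only $R^*=0$. Becker, Michelangeli and Ottolini established binding for $\mu>8.587$ and its absence for $\mu<2.617$ [6]. Kartavtsev and Malykh extended the latter range to $\mu\le5.26$ [7], which still leaves out $^6$Li-$^{40}$K.

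Here I turn the analogy into an inequality for the full three-body problem. For $a>0$, I show that a trimer exists if and only if $\mu$ exceeds a threshold $\mu_c(R^*/a)$. With $\mu_1\equiv\mu_c(0)$,

$$
\mu_1\;\le\;\frac{\mu_c(R^*/a)}{\sqrt{1+4R^*/a}}\;<\;9.7\qquad\text{for all }R^*/a\ge0, \tag{1}
$$

$$
8\le\mu_1<8.2 . \tag{2}
$$

As $R^*/a\to\infty$, the ratio in Eq. (1) tends to $g_Y\simeq9.082$, the critical $p$-wave coupling of the Yukawa potential. The lower constant in Eq. (1) is therefore optimal, and the upper one is within 7% of optimal. All decimals entering the proofs are values of explicit elementary expressions.

Section 2 develops the general theory and proves these statements. Section 3 treats lithium-chromium, and Section 4 draws the consequences for experiments.

## 2. Exact properties of two- and three-body fermion systems

I first fix the two-body model and derive a binding criterion for three atoms. I then apply it to broad resonances, and finally to resonances of any width.

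### 2.1. The dimer and its open-channel fraction

The heavy and light atoms scatter with amplitude $-1/(1/a+R^*k^2+ik)$, where $R^*\ge0$. The two fermions do not interact directly. For $a>0$ there is a dimer of energy $-\hbar^2\kappa^2/2m_r$, where $m_r$ is the reduced mass and $\kappa+R^*\kappa^2=1/a$. With $r=\kappa R^*$, one has [3]

$$
\frac{R^*}{a}=r(1+r),\qquad P_{open}=\frac1{\sqrt{1+4R^*/a}}=\frac1{1+2r}. \tag{3}
$$

The masses will enter through

$$
s=\sin\varphi=\frac{\mu}{1+\mu},\qquad c=\cos\varphi,\qquad \tilde\mu=\frac{2s}{c^2}=\mu+\frac{\mu}{1+2\mu}.
$$

### 2.2. Three atoms beyond the Born-Oppenheimer approximation

Consider the energy $-\hbar^2\lambda^2/2m_r$ and measure momenta in units of $\lambda$. In the partial wave $l$, with atom-dimer amplitude $F(p)Y_{lm}/p$, the Skorniakov-Ter-Martirosian equation [2, 4] reads

$$
\Big[K+\lambda R^*K^2-\frac1{\lambda a}\Big]F(p)=\frac{(-1)^{l+1}}{\pi s}\int_0^\infty Q_l(z)F(q)\,dq . \tag{4}
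$$

Here $K=\sqrt{1+c^2p^2}$, $z=(1+p^2+q^2)/(2spq)$, and $Q_l$ is the Legendre function of the second kind.

A *trimer* is a nonzero solution with $\lambda>\kappa$ and $\int(K+\lambda R^*K^2)F^2dp<\infty$. For $R^*=0$ only, I assume that $\mu$ is below the Efimov ratio $\mu_E\simeq13.607$. The definition then corresponds to the Hamiltonian of Ref. [6], which has no three-body parameter.

The bracket in Eq. (4) is positive for $\lambda>\kappa$. Each $Q_l(z)$ is a positive-definite kernel, because it is a series with positive coefficients in powers of $pq/(1+p^2+q^2)$. Even waves therefore do not bind. For odd waves $0<Q_l\le Q_1$, so $l=1$ is the most attractive channel.

**Change of variables.** Set $cp=\sinh x$, $cq=\sinh y$ and $u(x)=F\cosh x$. For $l=1$, Eq. (4) becomes $W_\lambda u=\mathcal Su$ on $L^2(0,\infty)$, with

$$
W_\lambda=1+\lambda R^*\cosh x-\frac{\operatorname{sech}x}{\lambda a},\qquad \mathcal S(x,y)=\frac{Q_1(z)}{\pi sc}.
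$$

Writing $C_\pm=\cosh(x\pm y)$, one has $sz=(C_+C_--s^2)/(C_+-C_-)\ge C_-$. The kernel is thus bounded and decays exponentially in $|x-y|$, so $\mathcal S$ is a bounded operator.

For $l=0$, this substitution is known to turn the equation into a convolution [8]. For $l=1$, I add a Darboux transformation. Let $A=\coth x-\partial_x$, so that $A^\dagger=(\sinh x)^{-1}\partial_x\sinh x$ and $A^\dagger A=1-\partial_x^2$. With $L_\pm=\frac12\ln\frac{C_\pm+s}{C_\pm-s}$, the relation $Q_1=zQ_0-1$ gives

$$
\sinh x\sinh y\;Q_1(z)=\frac{C_+C_--s^2}{2s}(L_--L_+)-\sinh x\sinh y .
$$

Direct differentiation yields

$$
\partial_x\partial_y\big[(C_+C_--s^2)L_\mp\big]=\pm s\big\{(C_\pm-C_\mp)[1+\rho(x\mp y)]+C_\mp\big\},
$$

where

$$
\rho(x)=\frac{s^2(2-s^2-\cosh^2x)}{(\cosh^2x-s^2)^2}=(sc\,\partial_\varphi-s^2)\frac1{\cosh^2x-s^2}.
$$

Since $C_+-C_-=2\sinh x\sinh y$ and $C_++C_-=2\cosh x\cosh y$, it follows that

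$$
A_x^\dagger A_y^\dagger\,Q_1(z)=\rho(x-y)-\rho(x+y). \tag{5}
$$

The Fourier transform of $1/(\cosh^2x-s^2)$ is $\pi\sinh(\varphi\tau)/[sc\sinh(\pi\tau/2)]$. Writing $t=\tau^2$ from now on, the transform of $\rho/(\pi sc)$ is therefore $(1+t)S(\tau)$, with

$$
S(\tau)=\frac{s\tau\cosh\varphi\tau-c\sinh\varphi\tau}{s^2c\,(1+t)\sinh(\pi\tau/2)}
=\frac1{s^2c}\int_0^\varphi\frac{\sin\alpha\,\sinh\alpha\tau}{\sinh(\pi\tau/2)}\,d\alpha. \tag{6}
$$

This is the function that appears in Efimov's $p$-wave equation $S(\tau)=1$ [9]. The variable $\tau$ also underlies the recurrence-relation approach to zero-range problems [10].

The integral form shows that $0<S(\tau)\le S(0)$. Substituting $\sin\alpha=s\zeta$ shows that $S(\tau)$ increases with $\mu$. The Efimov ratio $\mu_E$ is the root of $S(0)=1$.

Any smooth $u$ with compact support in $(0,\infty)$ equals $A\psi$, where $\psi=\sinh x\int_x^\infty u(y)\,dy/\sinh y$. This $\psi$ extends to a smooth odd function of compact support. Its sine transform is $\tilde u/(1+t)$, with

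$$
\tilde u(\tau)=\int_0^\infty u(x)\,(\coth x\,\sin\tau x-\tau\cos\tau x)\,dx .
$$

Integration by parts and Eq. (5) give

$$
\int_0^\infty u^2dx=\frac2\pi\int_0^\infty\frac{\tilde u^2\,d\tau}{1+t},\qquad
\langle u,\mathcal Su\rangle=\frac2\pi\int_0^\infty S(\tau)\frac{\tilde u^2\,d\tau}{1+t}. \tag{7}
$$

These identities extend to $L^2$ by continuity.

**Binding criterion.** *A trimer exists if and only if some $u\in L^2$ satisfies*

$$
\langle u,\mathcal Su\rangle>\int_0^\infty W_\kappa u^2dx,\qquad W_\kappa=1-\operatorname{sech}x+r(\cosh x-\operatorname{sech}x). \tag{8}
$$

For necessity, take the modulus of a solution in any odd wave, and use $Q_l\le Q_1$ and $W_\lambda>W_\kappa$.

For sufficiency, consider the positive operator $B_\lambda=W_\lambda^{-1/2}\mathcal SW_\lambda^{-1/2}$, which is norm-continuous for $\lambda>\kappa$. By Eq. (8), its norm exceeds 1 near $\lambda=\kappa$. At large $\lambda$ the norm is at most $S(0)/W_\lambda(0)<1$. Hence $\|B_\lambda\|=1$ for some $\lambda>\kappa$. The block $x,y>L$ has norm at most $S(0)/W_\lambda(L)$, which is below 1 for large $L$, and the rest of the kernel is Hilbert-Schmidt. So 1 lies above the essential spectrum and is an eigenvalue, which is the required trimer.

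In Eq. (8), the left side depends only on $\mu$ and the right side only on $r$, and both are increasing. The binding region is therefore $\mu>\mu_c(R^*/a)$, with $\mu_c$ non-decreasing.

Equation (7) also settles the case $1/a\le0$, $R^*>0$. There $W_\lambda>1$ for all $\lambda>0$, so no trimer exists for $\mu\le\mu_E$. At $1/a=0$ this was found numerically in Ref. [4].

### 2.3. The broad-resonance threshold

I now set $r=0$ and prove Eq. (2).

#### 2.3.1. No trimer at $\mu=8$

For $u=A\psi$, integration by parts gives $\int\operatorname{sech}x\,u^2dx=\int\operatorname{sech}x\,\psi'^2dx$. In Fourier space, multiplication by $\operatorname{sech}x$ is convolution with the positive function $k(\tau)=\frac12\operatorname{sech}(\pi\tau/2)$. For any even function $\chi$ that is positive almost everywhere, Schur's test then gives

$$
\int_0^\infty\operatorname{sech}x\;u^2dx\le\frac2\pi\int_0^\infty\frac{k*\chi}{\chi}\,\frac{t\,\tilde u^2}{(1+t)^2}\,d\tau . \tag{9}
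$$

The function $k$ is the Poisson kernel for the midline of the strip $|\mathrm{Im}\,\tau|\le1$. Thus, if $\eta$ is bounded and analytic in this strip and real on the real axis, $\chi(\tau)=\mathrm{Re}\,\eta(\tau+i)$ satisfies $k*\chi=\eta$. I choose

$$
\eta(\tau)=\frac{1+t}{13+3t}\;\frac{\Gamma(4+i\tau)\,\Gamma(4-i\tau)}{\Gamma(\frac92+i\tau)\,\Gamma(\frac92-i\tau)},
$$

which has no pole in the strip and decays as $1/|\tau|$. The recurrence for $\Gamma$ gives

$$
\frac{\eta(\tau+i)}{\eta(\tau)}=\frac{13+3t}{1+t}\cdot\frac{t(3t+22)+20i\tau}{9t^2+96t+100}\cdot\frac{t^2+\frac{113}4t+189-i\tau(t+\frac{57}4)}{(t+9)(t+\frac{81}4)} .
$$

The real part is $\chi/\eta=t\mathcal N/[(1+t)(\mathcal N-\mathcal M)]$, which is positive for $t>0$. Here

$$
\mathcal N=9t^4+359.25\,t^3+5013.25\,t^2+29039.5\,t+57759,
$$

$$
\mathcal M=465\,t^2+8618.5\,t+39534 .
$$

Equations (7) and (9) now imply

$$
\int_0^\infty(1-\operatorname{sech}x)\,u^2dx\ge\frac2\pi\int_0^\infty\frac{\mathcal M}{\mathcal N}\frac{\tilde u^2\,d\tau}{1+t}.
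$$

It remains to show that $S\le\mathcal M/\mathcal N$ at $\mu=8$, where $s=8/9$, $c=\sqrt{17}/9$ and $\varphi=1.094914077\ldots$

By Eq. (6), $S=\sum n_jt^j/\sum d_jt^j$, with

$$
d_j=s^2c\,\frac{(\pi/2)^{2j+1}}{(2j+1)!},
$$

$$
n_j=\int_0^\varphi\frac{\alpha^{2j+1}\sin\alpha}{(2j+1)!}d\alpha=\frac{\varphi^{2j}}{(2j)!}\Big(s-\frac{c\varphi}{2j+1}\Big)-n_{j-1},\qquad n_{-1}=0 .
$$

Define $e_j$ by $\sum e_jt^j=\mathcal M\sum d_jt^j-\mathcal N\sum n_jt^j$. The first coefficients are:

| $j$ | $d_j$ | $n_j$ | $e_j$ |
|---|---|---|---|
| 0 | 0.56858681 | 0.38728373 | 109.4 |
| 1 | 0.23382196 | 0.04530885 | 280.8 |
| 2 | 0.02884663 | 1.913545×10⁻³ | 52.19 |
| 3 | 1.694671×10⁻³ | 4.21119×10⁻⁵ | 0.062 |
| 4 | 5.80755×10⁻⁵ | 5.702×10⁻⁷ | −0.297 |
| 5 | 1.30269×10⁻⁶ | 5.24×10⁻⁹ | 0.0168 |
| 6 | 2.0604×10⁻⁸ | 3.5×10⁻¹¹ | 0.00368 |
| 7 | 2.421×10⁻¹⁰ | 2×10⁻¹³ | 0.00018 |

The one negative term is dominated by $e_2t^2+e_6t^6$, because $e_4^2<0.09$ while $4e_2e_6>0.7$.

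For $j\ge8$, let $Z_j$ be the coefficient of $t^j$ in $\mathcal N\sum n_it^i$, so that $e_j\ge465\,d_{j-2}-Z_j$. The bound $n_{i+1}/n_i\le\varphi^2/[(2i+2)(2i+3)]$ gives $Z_8<8\times10^{-6}<465\,d_6$. It also gives, for $j\ge8$,

$$
\frac{Z_{j+1}}{Z_j}\le\frac{\varphi^2}{(2j-6)(2j-5)}<\frac{\pi^2/4}{(2j-2)(2j-1)}=\frac{d_{j-1}}{d_{j-2}} .
$$

By induction, $e_j>0$ for all $j\ge8$. Hence $S<\mathcal M/\mathcal N$, Eq. (8) cannot hold, and $\mu_1\ge8$.

#### 2.3.2. A trimer at $\mu=8.2$

Take $u=\operatorname{sech}x+\gamma\operatorname{sech}^3x$. Keeping $r$ for later use, standard integrals give

$$
\int_0^\infty W_\kappa u^2dx=1-\frac\pi4+\gamma\Big(\frac43-\frac{3\pi}8\Big)+\gamma^2\Big(\frac8{15}-\frac{5\pi}{32}\Big)+\frac{\pi r}{32}(8+4\gamma+\gamma^2). \tag{10}
$$

The transform of $u$ is $\tilde u=\pi v/2$, where

$$
v=(1+\gamma)\tanh\frac{\pi\tau}2-\tau\Big[1+\frac\gamma2(3+t)\Big]\operatorname{sech}\frac{\pi\tau}2 .
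$$

Thus $\langle u,\mathcal Su\rangle=\frac\pi2\int_0^\infty f\,d\tau$, with $f=Sv^2/(1+t)\ge0$. I bound this integral for $(\mu,\gamma)=(8.2,1)$ and $(8.8,2)$.

Poisson summation gives

$$
\tfrac12\sum_{j\ge1}f(j/2)-\int_0^\infty f\,d\tau=\sum_{n\ge1}\int_{-\infty}^\infty f\,e^{4\pi in\tau}d\tau .
$$

Shift the contour to $\tau=\sigma+3i/2$. The only pole crossed is a simple one at $\tau=i$, where $v=2i/\pi$ and $S=(\varphi-sc)/(2s^2c)<1.1$. Hence $2\pi|\mathrm{Res}\,f|<1.5$.

On the shifted line, $|\sinh(\pi\tau/2)|^2=|\cosh(\pi\tau/2)|^2=\frac12\cosh\pi\sigma$. It follows that:

- $|S|\le\sqrt2/[c(1+c)]<2.3$, by the integral in Eq. (6);
- $|v|\le3+2w(4+w^2)e^{-\pi|\sigma|/2}<22$, where $w=|\sigma|+\frac32$;
- $|1+t|\ge\sigma^2+\frac54$.

So $\int|f|\,d\sigma<3200$, and the quadrature error is less than

$$
\frac{1.5}{e^{4\pi}-1}+\frac{3200}{e^{6\pi}-1}<3\times10^{-5}.
$$

Dropping the positive terms with $j>20$ gives

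$$
\langle u,\mathcal Su\rangle>\frac\pi4\sum_{j=1}^{20}f(j/2)-5\times10^{-5}. \tag{11}
$$

For $(\mu,\gamma)=(8.2,1)$, the values of $10^5f(j/2)$ are, each to within one unit,

> 5315, 10847, 11052, 8710, 6072, 3963, 2496, 1546, 953, 589, 367, 231, 147, 95, 62, 41, 27, 18, 12, 8.

Their sum is 52551, so $\langle u,\mathcal Su\rangle>0.4125$. At $r=0$, Eq. (10) equals $43/15-25\pi/32<0.4123$. A trimer therefore exists, which completes the proof of Eq. (2).

### 2.4. Resonances of arbitrary width

Return to momentum space. At $\lambda=\kappa$, Eq. (3) allows the bracket in Eq. (4) to be written as

$$
K-1+r(K^2-1)=\frac{c^2p^2}{2P_{open}}-\frac{(K-1)^2}2 .
$$

Divide by $s$, put $\xi=c^2$, and expand $Q_1(z)=\sum_{n\ge0}z^{-2n-2}/(2n+3)$. The binding criterion becomes

$$
P_{open}\,\tilde\mu\,\Lambda(\xi)>1,\qquad \Lambda(\xi)=\sup_{F\ge0}\frac{V_\xi[F]}{\int p^2F^2dp}, \tag{12}
$$

where

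$$
V_\xi[F]=\int\frac{(\sqrt{1+\xi p^2}-1)^2}{2\sqrt{1-\xi}}F^2dp+\sum_{n\ge0}\frac{(1-\xi)^n}{\pi(2n+3)}\iint\Big(\frac{2pq}{1+p^2+q^2}\Big)^{2n+2}F(p)F(q)\,dp\,dq. \tag{13}
$$

Restricting to $F\ge0$ loses nothing, because the kernel is positive. Requiring $\int p^2F^2dp<\infty$ loses nothing, by density. The whole dependence on $R^*/a$ is now in the factor $P_{open}$.

**The endpoint $\xi=0$.** Here Eq. (13) is the $p$-wave matrix element of $e^{-R}/R$. Therefore $\Lambda(0)=1/g_Y$, where $g_Y$ is the coupling at which $-\nabla^2-g\,e^{-R}/R$ first binds a $p$ state. Its numerical value is $9.082$ [11].

I only need a lower bound on $g_Y$. By Ref. [12], if $-\nabla^2-U(R)$ with $U\ge0$ has a bound state in the wave $l$, then for every $n\ge1$

$$
\frac{(n-1)^{n-1}\,\Gamma(2n)}{(2l+1)^{2n-1}\,n^n\,\Gamma(n)^2}\int_0^\infty(R^2U)^n\frac{dR}R\ge1 .
$$

For $l=1$ and $n=3$ this gives $g_Y^3\ge3^{11}/240$, so $g_Y>9$.

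**Convexity.** *The function $\Lambda$ is convex and continuous on $[0,1)$.*

Both $(\sqrt{1+\xi p^2}-1)^2$ and $(1-\xi)^{-1/2}$ are non-negative, increasing and convex in $\xi$, so their product is convex. Each $(1-\xi)^n$ is convex, and its coefficient is non-negative when $F\ge0$. Thus $\Lambda$ is a supremum of convex functions. The reasoning is in the spirit of Kingman's theorem on positive matrices [13].

The supremum is finite, being at most $\xi/(2s)+\Lambda(0)$, so $\Lambda$ is continuous on $(0,1)$. At $\xi=0$, convexity gives upper semicontinuity, and $V_\xi[F]\to V_0[F]$ gives lower semicontinuity.

#### 2.4.1. The lower bound

By continuity, $P_{open}\tilde\mu\Lambda=1$ on the critical curve. Let $\xi_1$ and $g_1$ be the values of $\xi$ and $\tilde\mu$ at $\mu=\mu_1$, so that $\Lambda(\xi_1)=1/g_1$. Equation (2) implies

$$
144/17\le g_1<8.68<g_Y .
$$

For $\mu\ge\mu_1$ one has $\xi\le\xi_1$, and convexity gives

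$$
\Lambda(\xi)\le\frac{1-\xi/\xi_1}{g_Y}+\frac{\xi/\xi_1}{g_1}\le\frac1{g_1}. \tag{14}
$$

On the critical curve, therefore, $P_{open}\,\tilde\mu(\mu_c)\ge\tilde\mu(\mu_1)$. Since $\tilde\mu/\mu$ decreases with $\mu$ and $\mu_c\ge\mu_1$, this implies $P_{open}\mu_c\ge\mu_1$. That is the first inequality in Eq. (1).

#### 2.4.2. The upper bound

One trial function suffices for all masses. Let $G_b(p)=4bp^2/(p^2+b^2)^3$, the radial momentum amplitude of $R\cos\theta\,e^{-bR}$. Parseval's identity gives $\int G_bG_{b'}dp=3\pi/(b+b')^5$.

The exchange denominator can be written as

$$
1+p^2+q^2+2s\,\mathbf p\cdot\mathbf q=(\mathbf q+s\mathbf p)^2+K^2 .
$$

The exchange term thus multiplies the wavefunction by $e^{-KR}/R$ and evaluates its Fourier transform at momentum $sp$. With $\delta=K-1$ and $D_b=(1+b)^2+p^2$, this gives

$$
\frac1{\pi s^2}\int_0^\infty Q_1(z)G_b(q)\,dq=\frac{p^2}{(D_b+2b\delta)^2}\ge\frac{p^2}{D_b^2}-\delta\,\frac b{1+b}\,G_{1+b}(p).
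$$

The inequality is the tangent at $\delta=0$ to a convex function of $\delta$.

Now take

$$
F=\int_0^\beta b^2G_b\,db=\frac{\beta^4}{(p^2+\beta^2)^2},\qquad H=\int_0^\beta\frac{b^3}{1+b}G_{1+b}\,db .
$$

Using $1/s\ge1$ and completing the square removes all dependence on the masses:

$$
V_\xi[F]\ge V_0[F]+\int\big(\tfrac12\delta^2F^2-\delta FH\big)dp\ \ge\ V_0[F]-\tfrac12\int H^2dp .
$$

To evaluate the right side, set $w=b+b'$ and use

$$
\frac{p^2}{D_b^2}=\int_{1+b}^\infty G_\nu\,d\nu,\qquad \frac{bb'}{(1+b)(1+b')}\le\frac{w^2}{(w+2)^2},\qquad\int p^2F^2dp=\frac{\pi\beta^3}{32}.
$$

The middle inequality expresses the log-concavity of $b/(1+b)$. The result is

$$
\Lambda(\xi)\ge\frac{24}{\beta^3}\int_0^{2\beta}\Omega(w)\Big[\frac1{(w+1)^4}-\frac{2w^2}{(w+2)^7}\Big]dw ,
$$

where $\Omega$ is the self-convolution of $b^2$ on $[0,\beta]$:

$$
\Omega(w)=\begin{cases}w^5/30,&0\le w\le\beta,\\[2pt] -w^5/30+\frac23\beta^3w^2-\beta^4w+\frac25\beta^5,&\beta\le w\le2\beta.\end{cases}
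$$

For $\beta=5/2$, the two elementary integrals equal $0.07154$ and $0.00423$, each to within $10^{-5}$. Hence

$$
\Lambda(\xi)>0.1033>1/9.7\qquad\text{for all }0\le\xi<1. \tag{15}
$$

A trimer therefore exists whenever $P_{open}\tilde\mu\ge9.7$. Since $\tilde\mu>\mu$, this proves the second inequality in Eq. (1).

Finally, as $R^*/a\to\infty$, Eq. (1) forces $\mu_c\to\infty$ and hence $\xi\to0$. Continuity of $\Lambda$ then gives $P_{open}\mu_c\to g_Y$.

For a given mixture, the results of this section can be summarized as follows.

- If $\mu\le\mu_1$, and in particular if $\mu\le8$, there is no trimer at any $R^*/a$.
- If $\mu>\mu_1$, a trimer exists at $a>0$ exactly when $R^*/a<(R^*/a)_c=(\tilde\mu^2\Lambda^2-1)/4$. This critical value obeys

$$
\frac14\Big[\Big(\frac{\tilde\mu}{9.7}\Big)^2-1\Big]<\Big(\frac{R^*}a\Big)_c\le\frac14\Big[\Big(\frac{17\tilde\mu}{144}\Big)^2-1\Big]. \tag{16}
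$$

- As $\mu\to\infty$, $(R^*/a)_c\sim\mu^2/(4g_Y^2)$.

## 3. The case of lithium-chromium

For $^6$Li-$^{53}$Cr one has $8.800<\mu<8.802$. This is too close to $\mu_1$ for the lower bound in Eq. (16) to be useful, so I use the trial function of Section 2.3.2 with $(\mu,\gamma)=(8.8,2)$. The values of $10^5f(j/2)$ are now, each to within one unit,

> 7182, 16173, 18518, 16229, 12318, 8570, 5656, 3624, 2290, 1442, 911, 580, 373, 242, 159, 105, 71, 48, 32, 22.

Their sum is 94545, so Eq. (11) gives $\langle u,\mathcal Su\rangle>0.7423$. Equation (10) equals $29/5-13\pi/8+5\pi r/8$, which is below $0.7421$ for $r\le0.024$.

Monotonicity in $\mu$ and the upper bound in Eq. (16) then prove

$$
0.024<(R^*/a)_c<0.050 . \tag{17}
$$

If one also accepts the numerical values $\mu_1=8.1726$ and $g_Y=9.082$, the chord in Eq. (14) lowers the upper limit to $0.037$. Both intervals contain the value $0.027$ reported in Ref. [3].

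Within the model, LiCr$_2$ therefore exists at finite $R^*$. It dissociates at a single value of $R^*/a$ and does not reappear at larger detuning.

## 4. Consequences for mixtures in the laboratory

Equations (1), (2), (16) and (17) cover all the Fermi-Fermi combinations listed in Ref. [3]:

| Mixture | $M/m$ | Bounds on $(R^*/a)_c$ |
|---|---|---|
| $^{40}$K-$^{161}$Dy | 4.03 | no trimer |
| $^6$Li-$^{40}$K | 6.64 | no trimer |
| $^6$Li-$^{53}$Cr | 8.80 | 0.024 – 0.050 |
| $^3$He$^*$-$^{40}$K | 13.25 | 0.25 – 0.41 |
| $^6$Li-$^{167}$Er | 27.75 | 1.86 – 2.54 |
| $^6$Li-$^{173}$Yb | 28.75 | 2.02 – 2.74 |

The last two mixtures lie in the Efimov regime. For them, the bounds locate the point where the last trimer reaches the atom-dimer threshold.

The Li-Cr resonance at 1461 G has $R^*=6017\,a_0$, $a_{bg}=41.48\,a_0$ and $\Delta B=0.477$ G [3]. Near its pole $B_0$, these values give $R^*/a\simeq0.304\,(B_0-B)/\mathrm{mG}$. By Eq. (17), the field window containing the trimer is between 0.07 and 0.17 mG wide. This is far below the few-mG field stability quoted in Ref. [3], and it supports the expectation stated there that the free-space trimer will be hard to observe.

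## 5. Concluding remarks

The resonance width enters the trimer threshold only through the open-channel fraction, and the remaining dependence on the masses is governed by a convex function. Convexity links the KM threshold to the Yukawa problem, and together with one trial function it confines the critical value of $P_{open}M/m$ to $[\mu_1,9.7)$. For broad resonances, the range of mass ratios left undecided by proof shrinks from $(5.26,\,8.587)$ to $(8,\,8.2)$.

These results hold for three atoms in free space within the effective-range model. They neglect corrections from the van der Waals range and from direct interactions between the heavy atoms, including dipolar ones. At the isolated points where numerical thresholds are available, those values remain more precise than the bounds. The convexity argument relies on a positive kernel, and I have not extended it to the tetramer or pentamer.
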